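\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[left=2.8cm,right=2.8cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\imt}{\mathrm{im}_{\rm T}}
\newcommand{\haus}{\mathcal H^{N-1}}
\newcommand{\Y}{\mathcal Y_p(\Omega)}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
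\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Var}{Var}

\title[Subcritical magnetoelasticity without local inverses]{Compactness and quasistatic evolution in subcritical magnetoelasticity without local inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bresciani's compactness theorem for magnetoelastic states, and of the existence of minimizers and energetic solutions that rests on it. Deformations belong to $W^{1,p}$ with $p>N-1$ and may be neither continuous nor injective. The saturation constraint involves their Jacobian determinant. The proof never inverts a deformation. The degree computation that locates the deformed configurations also bounds the multiplicity of the deformations, and this bound turns Rellich's theorem into the convergence of the compositions of magnetizations with deformations. We also obtain the strong $L^2$ convergence of the magnetizations without assuming injectivity.
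\end{abstract}
\maketitle

\section{Introduction}

A magnetoelastic body changes its shape when it is magnetized. In Brown's theory \cite{brown}, its state consists of a deformation $y$, defined on a reference domain $\Omega\subset\R^N$, and a magnetization $m$, defined on the deformed configuration $\Omega^y$. The energy
\begin{equation}\label{eq:energy}
E(y,m)\coloneqq\int_\Omega W(Dy,m\circ y)\dd x+\int_{\Omega^y}|Dm|^2\dd\xi+\frac12\int_{\R^N}|Du_m|^2\dd\xi
\end{equation}
is the sum of an elastic, an exchange and a magnetostatic term, where $u_m$ is the potential of the stray field. The magnetic moment per unit mass has a fixed modulus, which leads to the saturation constraint
\begin{equation}\label{eq:saturation}
|m\circ y|\det Dy=1\quad\text{a.e. in }\Omega.
\end{equation}
The analytical difficulty lies in the composition $m\circ y$. The energy controls $m$ only on a set that moves with $y$, and both maps can be discontinuous.

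Minimizers were obtained in \cite{rybka.luskin} for energies with second gradients. For sphere-valued fields, the incompressible case was treated in \cite{barchiesi.desimone,ksz}, and the compressible one in \cite{bhm} for $p>N-1$ and in \cite{bdk} for $p>N$. The papers \cite{ksz,bdk} also study rate-independent evolutions. Bresciani \cite{bresciani} considered the constraint \eqref{eq:saturation} in the class of deformations of \cite{bhm}. His central result is a compactness theorem, which states that the constraint passes to the limit and that the compositions converge. From it he derived the existence of minimizers and of energetic solutions. These are Theorems 3.2, 3.8 and 4.6 of \cite{bresciani}; all our references are to the preprint version of March 2022. Later work deals with nematic elastomers in Orlicz--Sobolev spaces \cite{bresciani.stroffolini}, with cavitation and fracture for almost everywhere injective deformations \cite{bfm}, and with the constraint \eqref{eq:saturation} for homeomorphisms \cite{dutta}.

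The proofs of the convergence of compositions known to us rely on injectivity. In \cite{ksz,bdk,bfm,dutta}, it is assumed or follows from the assumptions. In \cite{bresciani}, it is recovered near almost every point from the local invertibility theory of \cite{bhm}. That route requires regular approximate differentiability, a radius of invertibility that is uniform along the sequence, the convergence of the local inverses, and a lemma on the images of nested balls. The constraint is then verified with test functions, the compositions are shown to converge weakly and then strongly on each small ball, and the balls are combined by a diagonal argument.

The purpose of this paper is to prove the three theorems, in their full generality, without any of these steps. We use two observations.

First, to pull back an integral inequality by $y_n$, it suffices to bound the number of preimages. Such a bound is already contained in the degree argument which shows that compact subsets of $\Omega^y$ lie in $\Omega^{y_n}$ for large $n$. It holds on subdomains $U$ that are as large as we please (Lemma~\ref{lem:mult}).

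Second, the constraint \eqref{eq:saturation} supplies the Jacobian needed to change variables. If the points of $G$ have at most $\kappa$ preimages in $U$, then, for every continuous field $\mu$,
\[
\int_{U\cap y_n^{-1}(G)}|m_n\circ y_n-\mu\circ y_n|\dd x\le\kappa\int_G|m_n|\,|m_n-\mu|\dd\xi .
\]
The right-hand side is governed by Rellich's theorem. Taking $\mu$ close to the limiting magnetization gives the convergence of the compositions, and the limiting constraint follows as a consequence. As a by-product, the magnetizations converge strongly in $L^2(\R^N;\R^N)$, a conclusion stated in \cite[Theorem 3.2]{bresciani} only for injective deformations.

Several ingredients come from earlier work. The inclusion in Lemma~\ref{lem:mult} is \cite[Theorem 6.3(a)]{bhm}. We reprove it by the method of parallel surfaces of \cite{mueller.spector,bhm}. The limiting magnetization is identified as in \cite[Proposition 7.1]{bhm}. Comparing a measurable field with a continuous one is a standard device, used for injective deformations through the theorems of Lusin and Egorov in \cite{bdk}; see also \cite{gkms}. The passage from compactness to existence follows the usual lines, as in \cite{ksz,bresciani}, and we claim no novelty for it. From \cite{bhm}, we import only properties of a single deformation, which are already needed to define the model.

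Section~\ref{sec:prelim} states these properties. Section~\ref{sec:static} contains the compactness theorem (Theorem~\ref{thm:compactness}) and the existence of minimizers (Theorem~\ref{thm:min}). Energetic solutions are constructed in Section~\ref{sec:quasistatic} (Theorem~\ref{thm:energetic}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $N\ge2$, $p>N-1$, and $\Omega\subset\R^N$ is a bounded Lipschitz domain. We write $|A|$ for the Lebesgue measure of $A$ and $J_y\coloneqq\det Dy$. Target spaces are often omitted from the notation for function spaces.

\subsection{Change-of-variable Formula}
Let $y\in W^{1,p}(\Omega;\R^N)$ with $J_y>0$ a.e., and let $A\subset\Omega$ be measurable. The multiplicity $\mult(y,A,\xi)$ is the number of points of $A$ at which $y$ is approximately differentiable and has the value $\xi$. For Borel functions $f\ge0$, Federer's formula \cite[Chapter 3, Section 1.5]{gms} reads
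\begin{equation}\label{eq:area}
\int_A(f\circ y)\,J_y\dd x=\int_{\R^N}f\,\mult(y,A,\cdot)\dd\xi .
\end{equation}
In particular, preimages of null sets are null. Hence $f\circ y$ is well defined, and \eqref{eq:area} holds, for Lebesgue measurable $f\ge0$. It also follows that $y$ is a.e. injective, meaning injective outside a null set, if and only if $\mult(y,\Omega,\cdot)\le1$ a.e.

\subsection{Topological degree}
Let $U$ be bounded and open, and let $Y\in C^0(\partial U;\R^N)$. The Brouwer degree $\deg(Y,U,\cdot)$ is locally constant on $\R^N\setminus Y(\partial U)$. The open set on which it is nonzero is denoted by $\imt(Y,U)$. We use two standard properties \cite{fonseca.gangbo}.
\begin{enumerate}[(D1)]
\item If $Y'$ is continuous and $|Y'-Y|<|Y-\xi|$ on $\partial U$, then $\xi\notin Y'(\partial U)$ and $\deg(Y',U,\xi)=\deg(Y,U,\xi)$.
\item If $U'\supset U$ is bounded and open, $Y$ is continuous on $\overline{U'}$, and $\xi\notin Y(\overline{U'}\setminus U)$, then $\deg(Y,U',\xi)=\deg(Y,U,\xi)$.
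\end{enumerate}
If $U$ is of class $C^2$, the embedding $W^{1,p}(\partial U)\subset C^0(\partial U)$ is compact, because $p>N-1$. Maps in $W^{1,p}(\partial U;\R^N)$ are identified with their continuous representatives, so their degree is defined.

For a domain $U\subset\subset\Omega$ of class $C^2$, let $U_t$ be the set where the signed distance from $\partial U$, taken negative in $U$, is less than $t$. For small $|t|$, this is again a domain of class $C^2$ compactly contained in $\Omega$. Its boundary is parametrized over $\partial U$ by $x\mapsto x+t\,n_U(x)$, where $n_U$ is the outer normal.

\subsection{Deformations excluding cavitation}
As in \cite{bhm,bresciani}, the class $\Y$ consists of the maps $y\in W^{1,p}(\Omega;\R^N)$ with $J_y\in L^1(\Omega)$ and $J_y>0$ a.e. that satisfy, in the sense of distributions,
\begin{equation}\label{eq:div}\tag{DIV}
\dive\big((\adj Dy)\,\psi\circ y\big)=\big((\dive\psi)\circ y\big)\,J_y\qquad\text{for all }\psi\in C^1_c(\R^N;\R^N).
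\end{equation}

We denote by $\U_y$ the class of regular subdomains of \cite[Definition 6]{hmc}, which is the one used in \cite{bhm,bresciani}. Its members are domains $U\subset\subset\Omega$ of class $C^2$ such that $y|_{\partial U}\in W^{1,p}(\partial U;\R^N)$ and $y$ is approximately differentiable at $\haus$-a.e. point of $\partial U$. The other conditions in the definition concern the derivatives of $y$ on $\partial U$ and on the parallel surfaces. They enter our arguments only through Proposition~\ref{prop:bhm}.

\begin{definition}[Deformed configuration]
For $y\in\Y$, let $\U_y^*$ be the class of those $U\in\U_y$ for which
\begin{equation}\label{eq:star}
\lim_{\substack{r\to0^+\\ B(x,r)\in\U_y}}\diam\imt(y,B(x,r))=0\qquad\text{for every }x\in\partial U.
\end{equation}
The deformed configuration is the open set $\Omega^y=\imt(y,\Omega)\coloneqq\bigcup_{U\in\U_y^*}\imt(y,U)$.
\end{definition}

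This set does not depend on the representative of $y$ \cite[Lemma 5.18]{bhm}.

\begin{proposition}[{\cite[Lemma 5.12, Remark 2.16 and Theorem 4.1]{bhm}}]\label{prop:bhm}
Let $y\in\Y$.
\begin{enumerate}[(i)]
\item For every domain $U\subset\subset\Omega$ of class $C^2$, there is $\delta>0$ such that $U_t\in\U_y^*$ for a.e. $t\in(-\delta,\delta)$.
\item For every $U\in\U_y$, we have $|y(\partial U)|=0$ and $\deg(y,U,\cdot)=\mult(y,U,\cdot)$ a.e. in $\R^N$.
\end{enumerate}
\end{proposition}

Applying (i) to each of the domains $U_t$ shows that $\delta$ can be chosen to depend only on $U$ and $\Omega$. By (i) again, every compact subset of $\Omega$ is contained in a member of $\U_y^*$. By (ii) and \eqref{eq:area},
\begin{equation}\label{eq:into}
y\in\imt(y,U)\ \text{ a.e. in $U$, for every $U\in\U_y$;}\qquad\text{hence}\quad y\in\Omega^y\ \text{ a.e. in $\Omega$}.
\end{equation}
Thus $\mult(y,\Omega,\cdot)=0$ a.e. outside $\Omega^y$. On the other hand, $\mult(y,\Omega,\cdot)\ge1$ a.e. in $\Omega^y$ by (ii), because countably many sets $\imt(y,U)$ cover $\Omega^y$. Therefore \eqref{eq:area} gives, for measurable $f\ge0$,
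\begin{gather}
\int_{\Omega^y}f\dd\xi\le\int_\Omega(f\circ y)\,J_y\dd x,\label{eq:areaineq}\\
y\text{ is a.e. injective}\iff|\Omega^y|=\int_\Omega J_y\dd x.\label{eq:cn}
\end{gather}
The last identity is the condition of Ciarlet and Ne\v{c}as \cite{ciarlet.necas}.

The weak continuity of the determinant will be needed for the existence theorems, but not for Theorem~\ref{thm:compactness}.

\begin{proposition}[{\cite[Theorem 4]{mueller}}]\label{prop:mueller}
Let $(y_n)\subset\Y$. If $y_n\wk y$ in $W^{1,p}(\Omega;\R^N)$ and $(J_{y_n})$ converges weakly in $L^1(\Omega)$, then its limit is $J_y$, and $y$ satisfies \eqref{eq:div}.
\end{proposition}

\section{Static setting}\label{sec:static}

\subsection{The static model}
The admissible states form the class
\[
\Q\coloneqq\big\{q=(y,m):\ y\in\Y,\ m\in W^{1,2}(\Omega^y;\R^N),\ \text{\eqref{eq:saturation} holds}\big\},
\]
where maps that agree a.e. are identified. The states with $y$ a.e. injective form the subclass $\Q^{\rm inj}$. With a state $q$ we associate the fields
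\[
v\coloneqq\chi_{\Omega^y}m,\qquad V\coloneqq\chi_{\Omega^y}Dm,\qquad z(q)\coloneqq(m\circ y)\,J_y .
\]
The first two are defined on $\R^N$, and the third is a unit vector field on $\Omega$. We give $\Q$ the topology induced by $q\mapsto(y,v,V)$ from the weak topology of $W^{1,p}(\Omega)\times L^2(\R^N)\times L^2(\R^N)$. By \eqref{eq:areaineq} and \eqref{eq:saturation},
\begin{equation}\label{eq:L2}
\|v\|_{L^2}^2\le\int_\Omega\frac1{J_y}\dd x .
\end{equation}

The energy $E\colon\Q\to[0,+\infty]$ is given by \eqref{eq:energy}, where $u_m$ is a weak solution of $\dive(Du_m+v)=0$ in $\R^N$. Equivalently, $-Du_m$ is the orthogonal projection of $v$ onto the closed subspace of gradients in $L^2(\R^N;\R^N)$. The density $W(F,\lambda)\in[0,+\infty)$ is continuous on $\{\det F>0\}\times\R^N$ and satisfies the following assumptions.
\begin{enumerate}[(W1)]
\item \textbf{Coercivity.} We have $W(F,\lambda)\ge c|F|^p+\gamma(\det F)$, where $c>0$ and $\gamma\colon(0,+\infty)\to(0,+\infty)$ is a Borel function with
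\[
\lim_{s\to0^+}s\,\gamma(s)=\lim_{s\to+\infty}\gamma(s)/s=+\infty .
\]
\item \textbf{Partial polyconvexity.} Let $M(F)\in\R^\nu$ be the list of the minors of $F$ of orders $1,\dots,N-1$. There is a lower semicontinuous function $\widehat W\colon\R^\nu\times(0,+\infty)\times(\R^N\setminus\{0\})\to[0,+\infty]$, convex in its first argument, such that
\[
W(F,\lambda)=\widehat W(M(F),\det F,\lambda)\qquad\text{whenever }|\lambda|\det F=1 .
\]
\end{enumerate}

\subsection{Compactness}
For a sequence of states $q_n=(y_n,m_n)$, we abbreviate $\Omega_n\coloneqq\Omega^{y_n}$ and $J_n\coloneqq J_{y_n}$, and we write $v_n$, $V_n$ for the associated fields.

\begin{theorem}[Compactness]\label{thm:compactness}
Let $(q_n)\subset\Q$ and $y\in\Y$. Assume that
\[
y_n\wk y\ \text{ in }W^{1,p}(\Omega;\R^N),\qquad J_n\wk J_y\ \text{ in }L^1(\Omega),
\]
that $(1/J_n)$ is equi-integrable, and that $(V_n)$ is bounded in $L^2(\R^N)$. Then there is $m$ such that $q=(y,m)\in\Q$ and, along a subsequence,
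\begin{gather}
m_n\circ y_n\to m\circ y\quad\text{a.e. and in }L^1(\Omega),\label{eq:c1}\\
J_n\to J_y\ \text{ and }\ 1/J_n\to1/J_y\ \text{ in }L^1(\Omega),\qquad z(q_n)\to z(q)\ \text{ in }L^r(\Omega)\text{ for }1\le r<\infty,\label{eq:c2}\\
v_n\to v\ \text{ a.e. and in }L^r(\R^N)\text{ for }1\le r\le2,\qquad V_n\wk V\ \text{ in }L^2(\R^N).\label{eq:c3}
\end{gather}
If $(q_n)\subset\Q^{\rm inj}$, then $q\in\Q^{\rm inj}$.
\end{theorem}

All the geometric information needed in the proof is contained in one lemma.

\begin{lemma}[Uniform bound on the multiplicity]\label{lem:mult}
Let $y_n,y\in\Y$ with $y_n\wk y$ in $W^{1,p}(\Omega;\R^N)$. Let $U\in\U_y^*$, let $K\subset\imt(y,U)$ be compact and nonempty, and set $\kappa\coloneqq\max_K\deg(y,U,\cdot)$. Then, for all large $n$,
\[
K\subset\Omega_n\qquad\text{and}\qquad\mult(y_n,U,\cdot)\le\kappa\ \text{ a.e. in }K .
\]
\end{lemma}

\begin{proof}
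Extend $y|_{\partial U}$ to a continuous map $Y\colon\R^N\to\R^N$, and set $\varepsilon\coloneqq\frac13\dist(K,Y(\partial U))>0$.

Let $x_0\in\partial U$. By \eqref{eq:star} and \eqref{eq:into}, there is a ball $B$ centered at $x_0$ such that $y$ takes its values, a.e. in $B$, in a closed set $S$ of diameter at most $\varepsilon/2$. We take $B$ so small that $|Y-Y(x_0)|\le\varepsilon/2$ in $B$. At $\haus$-a.e. point $x\in B\cap\partial U$, the map $y$ is approximately continuous and equals $Y$, so that $Y(x)\in S$. By continuity, $Y(x_0)\in S$. Hence $|y-Y|\le\varepsilon$ a.e. in $B$. Covering $\partial U$ with finitely many such balls, we find a small $\delta>0$ such that
\begin{equation}\label{eq:collar}
|y-Y|\le\varepsilon\ \text{ a.e. in }\overline{U_\delta}\setminus U,\qquad\dist(Y,K)>2\varepsilon\ \text{ in }\overline{U_\delta}\setminus U .
\end{equation}

Since $W^{1,p}(\partial U)$ embeds compactly in $C^0(\partial U)$, for each $\sigma>0$ there is $C_\sigma$ such that
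\[
\|w\|_{L^\infty(\partial U)}^p\le\sigma\|w\|^p_{W^{1,p}(\partial U)}+C_\sigma\|w\|^p_{L^p(\partial U)}\qquad\text{for all }w\in W^{1,p}(\partial U).
\]
We apply this to $x\mapsto(y_n-y)(x+t\,n_U(x))$ and integrate in $t$. With $C$ independent of $n$ and $\sigma$, this gives
\[
\int_0^\delta\|y_n-y\|^p_{L^\infty(\partial U_t)}\dd t\le C\sigma\|y_n-y\|_{W^{1,p}(\Omega)}^p+CC_\sigma\|y_n-y\|^p_{L^p(\Omega)} .
\]
Letting $n\to\infty$ and then $\sigma\to0$, we see that the left-hand side tends to zero. In view of \eqref{eq:collar} and Proposition~\ref{prop:bhm}(i), for every large $n$ we can therefore choose $t=t_n\in(0,\delta)$ such that $U_t\in\U^*_{y_n}$ and $|y_n-Y|\le2\varepsilon$ on $\partial U_t$. By \eqref{eq:collar}, (D1) and (D2), every $\xi\in K$ satisfies
\[
\deg(y_n,U_t,\xi)=\deg(Y,U_t,\xi)=\deg(y,U,\xi)\ne0 .
\]
Thus $K\subset\imt(y_n,U_t)\subset\Omega_n$. Moreover, by Proposition~\ref{prop:bhm}(ii),
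\[
\mult(y_n,U,\cdot)\le\mult(y_n,U_t,\cdot)=\deg(y_n,U_t,\cdot)\le\kappa\quad\text{a.e. in }K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
We pass to subsequences without relabeling, and we assume from the start that $y_n\to y$ a.e.

\smallskip
\textbf{Step 1 (The limiting magnetization).}
By \eqref{eq:L2}, we have $\|v_n\|_{L^2}\le C$. We may thus assume that $v_n\wk\bar v$ and $V_n\wk\bar V$ in $L^2(\R^N)$. By Lemma~\ref{lem:mult}, each point of $\Omega^y$ is the center of a ball that lies in $\Omega_n$ for all large $n$. On this ball, $Dv_n=V_n$. Hence $m\coloneqq\bar v|_{\Omega^y}$ belongs to $W^{1,2}(\Omega^y;\R^N)$, with $Dm=\bar V$ in $\Omega^y$. By Rellich's theorem and a finite covering,
\begin{equation}\label{eq:rellich}
G\subset\Omega_n\ \text{ for large }n\quad\text{and}\quad m_n\to m\ \text{ in }L^2(G),\qquad\text{for every open }G\subset\subset\Omega^y .
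\end{equation}

\textbf{Step 2 (Compositions).}
Fix $U\in\U_y^*$ and an open set $G\subset\subset\imt(y,U)$, and let $\kappa$ be given by Lemma~\ref{lem:mult} for $K=\overline G$. Set
\[
A\coloneqq U\cap y^{-1}(G),\qquad A_n\coloneqq U\cap y_n^{-1}(G).
\]
Since $G$ is open and $y_n\to y$ a.e., we have $|A\setminus A_n|\to0$. Let $\mu\in C^0(\R^N;\R^N)$. For large $n$, the constraint \eqref{eq:saturation}, formula \eqref{eq:area} and Lemma~\ref{lem:mult} give
\begin{equation}\label{eq:key}
\int_{A_n}|m_n\circ y_n-\mu\circ y_n|\dd x=\int_{A_n}\big((|m_n|\,|m_n-\mu|)\circ y_n\big)J_n\dd x\le\kappa C\,\|m_n-\mu\|_{L^2(G)} .
\end{equation}
The function $\rho(a)\coloneqq\min\{|a|,1\}$ is subadditive, and $\mu\circ y_n\to\mu\circ y$ a.e. Hence, by \eqref{eq:rellich} and \eqref{eq:key},
\[
\limsup_{n\to\infty}\int_A\rho(m_n\circ y_n-m\circ y)\dd x\le\kappa C\,\|m-\mu\|_{L^2(G)}+\int_A\rho(\mu\circ y-m\circ y)\dd x .
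\]
Let $\mu$ run through a sequence that converges to $m$ in $L^2(G)$ and a.e. in $G$. Preimages of null sets under $y$ are null, so the right-hand side tends to zero. Thus $m_n\circ y_n\to m\circ y$ in measure on $A$.

By \eqref{eq:into}, we can make $|\Omega\setminus A|$ arbitrarily small by choosing first $U$ and then $G$ large. The convergence in measure therefore holds on $\Omega$. Since $|m_n\circ y_n|=1/J_n$ is equi-integrable, Vitali's theorem yields \eqref{eq:c1}.

\smallskip
\textbf{Step 3 (Saturation constraint).}
By \eqref{eq:c1}, we have $J_n=1/|m_n\circ y_n|\to1/|m\circ y|$ a.e., and this limit is integrable by Fatou's lemma. Being weakly convergent in $L^1(\Omega)$, the sequence $(J_n)$ is equi-integrable. So it converges strongly in $L^1(\Omega)$, and its limit $1/|m\circ y|$ equals $J_y$. This proves that $q=(y,m)\in\Q$. The rest of \eqref{eq:c2} follows, because $1/J_n=|m_n\circ y_n|$ and the unit vector fields $z(q_n)$ converge a.e. to $z(q)$.

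\smallskip
\textbf{Step 4 (Extensions by zero and injectivity).}
Let $G\subset\subset\Omega^y$ be open. By \eqref{eq:areaineq}, \eqref{eq:saturation} and \eqref{eq:c2},
\[
\limsup_{n\to\infty}\int_{\Omega_n\setminus G}(1+|m_n|^2)\dd\xi\le\limsup_{n\to\infty}\int_{\{y_n\notin G\}}\Big(J_n+\frac1{J_n}\Big)\dd x\le\int_{\{y\notin G\}}\Big(J_y+\frac1{J_y}\Big)\dd x .
\]
As $G$ increases to $\Omega^y$, the last integral tends to zero by \eqref{eq:into}, and so does $\int_{\Omega^y\setminus G}(1+|m|^2)\dd\xi$. Together with \eqref{eq:rellich}, this gives
\[
|\Omega_n\,\triangle\,\Omega^y|\to0\qquad\text{and}\qquad v_n\to v\ \text{ in }L^2(\R^N).
\]
The sets $\Omega_n\cup\Omega^y$ have bounded measure, so $v_n\to v$ in $L^r(\R^N)$ for $1\le r\le2$ as well. Further,
\[
\|V_n\|_{L^1(\R^N\setminus\Omega^y)}\le\|V_n\|_{L^2}\,|\Omega_n\setminus\Omega^y|^{1/2}\to0,
\]
so that $\bar V=V$. This proves \eqref{eq:c3}. Finally, if every $y_n$ is a.e. injective, then $|\Omega_n|=\int_\Omega J_n\dd x$. This identity passes to the limit, and $y$ is a.e. injective by \eqref{eq:cn}.
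\end{proof}

\subsection{Existence of minimizers}
We use Ioffe's theorem in the following form \cite[Theorem 5.8]{afp}. Let $f\colon\R^a\times\R^b\to[0,+\infty]$ be lower semicontinuous, and convex in its first argument. If $w_n\wk w$ and $u_n\to u$ in $L^1(\Omega)$, then $\int_\Omega f(w,u)\dd x\le\liminf_n\int_\Omega f(w_n,u_n)\dd x$.

\begin{proposition}[Coercivity and lower semicontinuity]\label{prop:lsc}
Assume {\rm(W1)--(W2)}. Let $(q_n)\subset\Q$ be such that $E(q_n)$ and $\|y_n\|_{W^{1,p}}$ are bounded. Then a subsequence converges to some $q\in\Q$, satisfies the hypotheses and conclusions of Theorem~\ref{thm:compactness}, and obeys $E(q)\le\liminf_nE(q_n)$.
\end{proposition}

\begin{proof}
By (W1), for each $\sigma>0$ there is $C_\sigma$ such that
\begin{equation}\label{eq:gamma}
s+1/s\le\sigma\gamma(s)+C_\sigma\qquad\text{for all }s>0 .
\end{equation}
Hence $(J_n)$ and $(1/J_n)$ are equi-integrable. By the Dunford--Pettis theorem and Proposition~\ref{prop:mueller}, along a subsequence we have $y_n\wk y$ in $W^{1,p}$ and $J_n\wk J_y\ge0$ in $L^1$, and $y$ satisfies \eqref{eq:div}. By convexity, $\int_\Omega1/J_y\dd x\le\liminf_n\int_\Omega1/J_n\dd x<\infty$. Thus $J_y>0$ a.e., so $y\in\Y$ and Theorem~\ref{thm:compactness} applies.

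Along the resulting subsequence, the exchange energy is lower semicontinuous and the magnetostatic energy converges, by \eqref{eq:c3}. Since $p>N-1$, the weak continuity of minors gives $M(Dy_n)\wk M(Dy)$ in $L^1$. Also, $(J_n,m_n\circ y_n)\to(J_y,m\circ y)$ in $L^1$. The extension of $\widehat W$ by zero to $\R^\nu\times\R^{1+N}$ is lower semicontinuous, and convex in its first argument. Ioffe's theorem therefore gives the lower semicontinuity of the elastic energy.
\end{proof}

From now on, $\Gamma\subset\partial\Omega$ is measurable with $\haus(\Gamma)>0$, and boundary values are meant in the sense of traces. We recall the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\|y\|_{W^{1,p}(\Omega)}\le C\big(\|Dy\|_{L^p(\Omega)}+\|y\|_{L^p(\Gamma)}\big)
\end{equation}
and the compactness of the trace operator from $W^{1,p}(\Omega)$ to $L^p(\partial\Omega)$.

\begin{theorem}[Existence of minimizers]\label{thm:min}
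Assume {\rm(W1)--(W2)} and let $d\in L^p(\Gamma;\R^N)$. Then $E$ attains its minimum on $\{q\in\Q:\ y=d\text{ on }\Gamma\}$, provided that this class is nonempty. The same holds with $\Q^{\rm inj}$ in place of $\Q$.
\end{theorem}

\begin{proof}
We may assume that the infimum is finite. By (W1) and \eqref{eq:poincare}, Proposition~\ref{prop:lsc} applies to a minimizing sequence. The boundary condition and a.e. injectivity both pass to the limit, which is therefore a minimizer.
\end{proof}

\section{Quasistatic setting}\label{sec:quasistatic}

Theorem~\ref{thm:compactness} makes the dissipation continuous on the sublevels of the energy. The time-discretization method of \cite{mainik.mielke,francfort.mielke,mielke.roubicek} then applies, and we carry it out for completeness.

\subsection{The quasistatic model}
Let $T>0$ and let $\Sigma\subset\partial\Omega$ be measurable. The boundary datum, the body and surface forces, and the external field are absolutely continuous curves
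\begin{equation}\label{eq:data}
d\colon[0,T]\to L^p(\Gamma),\quad f\colon[0,T]\to L^{p'}(\Omega),\quad g\colon[0,T]\to L^{p'}(\Sigma),\quad h\colon[0,T]\to L^2(\R^N)
\end{equation}
of $\R^N$-valued maps, where $p'=p/(p-1)$. The total energy and the dissipation distance are
\begin{gather*}
\F(t,q)\coloneqq E(q)+\int_\Gamma|d(t)-y|^p\dd\haus-\int_\Omega f(t)\cdot y\dd x-\int_\Sigma g(t)\cdot y\dd\haus-\int_{\R^N}h(t)\cdot v\dd\xi,\\
\D(q,\widehat q)\coloneqq\|z(q)-z(\widehat q)\|_{L^1(\Omega)} .
\end{gather*}
For a map $q\colon[0,T]\to\Q$, we denote by $\Var_\D(q;[0,t])$ the pointwise variation of $s\mapsto z(q(s))\in L^1(\Omega)$ on $[0,t]$.

\begin{definition}[Energetic solution]
A state $q$ is stable at time $t$ if $\F(t,q)\le\F(t,\widehat q)+\D(q,\widehat q)$ for all $\widehat q\in\Q$. A map $q\colon[0,T]\to\Q$ is an energetic solution if $t\mapsto\partial_t\F(t,q(t))$ is integrable and, for every $t\in[0,T]$, the state $q(t)$ is stable at time $t$ and
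\begin{equation}\label{eq:balance}
\F(t,q(t))+\Var_\D(q;[0,t])=\F(0,q(0))+\int_0^t\partial_t\F(s,q(s))\dd s .
\end{equation}
\end{definition}

These notions do not change if a constant is added to $\F$. Stable states have finite energy, as comparison with the identity deformation and a constant unit magnetization shows.

\subsection{Incremental minimization problem}
In this subsection, we assume (W1)--(W2) and \eqref{eq:data}. The spaces in \eqref{eq:data} are reflexive, so the data are differentiable outside a null set $Z\subset[0,T]$.

\begin{lemma}[Properties of the total energy]\label{lem:total}
After adding a constant to $\F$, we have $\F\ge1$ and the following hold.
\begin{enumerate}[(i)]
\item There is $\eta\in L^1(0,T)$ such that, whenever $E(q)<\infty$, the function $\F(\cdot,q)$ is absolutely continuous, is differentiable at every $t\notin Z$, and satisfies $|\partial_t\F(t,q)|\le\eta(t)\F(t,q)$ there. In particular, $\F(t,q)\le\Lambda\F(s,q)$ for all $s,t$, where $\Lambda\coloneqq\exp\|\eta\|_{L^1}$.
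\item Each set $X_R\coloneqq\{q\in\Q:\F(0,q)\le R\}$ is compact and metrizable, and $\F$ is lower semicontinuous on $[0,T]\times X_R$. The map $z\colon X_R\to L^1(\Omega)$ is continuous, and so is $\partial_t\F(t,\cdot)\colon X_R\to\R$ for $t\notin Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W1), \eqref{eq:L2}, \eqref{eq:gamma} and \eqref{eq:poincare}, the first two terms of $\F$ control $\|y\|^p_{W^{1,p}}+\|v\|_{L^2}^2$ up to an additive constant. The other terms are linear in $(y,v)$, and $p>1$. By Young's inequality, after adding a constant we have
\begin{equation}\label{eq:coercive}
\F(t,q)\ge1+c\,\big(E(q)+\|y\|_{W^{1,p}}^p+\|v\|_{L^2}^2\big)
\end{equation}
for some $c>0$. For $t\notin Z$,
\[
\partial_t\F(t,q)=p\int_\Gamma|d-y|^{p-2}(d-y)\cdot\dot d\dd\haus-\int_\Omega\dot f\cdot y\dd x-\int_\Sigma\dot g\cdot y\dd\haus-\int_{\R^N}\dot h\cdot v\dd\xi .
\]
H\"older's inequality and \eqref{eq:coercive} give (i), with $\eta$ a multiple of the sum of the norms of $\dot d,\dot f,\dot g,\dot h$.

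By \eqref{eq:coercive}, the triples $(y,v,V)$ with $q\in X_R$ form a bounded subset of a separable reflexive space. So $X_R$ is metrizable. Every sequence in $X_R$ has a subsequence as in Proposition~\ref{prop:lsc}. Along it, $z$, $\partial_t\F(t,\cdot)$ and $\F(t,\cdot)-E$ converge to their values at the limit, by \eqref{eq:c2}, \eqref{eq:c3} and the compactness of the trace. This proves (ii) for fixed $t$. Joint lower semicontinuity follows because, by (i),
\begin{equation}\label{eq:power}
|\partial_t\F(t,q)|\le\Lambda R\,\eta(t)\qquad\text{for }q\in X_R,\ t\notin Z.\qedhere
\end{equation}
\end{proof}

Let $q^0$ be stable at time $0$. For $n\in\mathbb N$, set $t_n^i\coloneqq iT/n$ and $q_n^0\coloneqq q^0$. For $i=1,\dots,n$, let $q_n^i$ be a minimizer of $\F(t_n^i,\cdot)+\D(q_n^{i-1},\cdot)$ on $\Q$, which exists by Lemma~\ref{lem:total}. By the triangle inequality, $q_n^i$ is stable at time $t_n^i$.

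Let $q_n(t)\coloneqq q_n^i$, where $t_n^i$ is the last node not exceeding $t$. Set $\theta_n(t)\coloneqq\partial_t\F(t,q_n(t))$ for $t\notin Z$, and $\theta_n\coloneqq0$ on $Z$. Comparing each $q_n^i$ with $q_n^{i-1}$ and summing over $i$, we obtain
\begin{equation}\label{eq:discrete}
\F(t,q_n(t))+\Var_\D(q_n;[0,t])\le\F(0,q^0)+\int_0^t\theta_n\dd s\qquad\text{for all }t\in[0,T].
\end{equation}
By Lemma~\ref{lem:total}(i) and Gronwall's inequality, the left-hand side is at most $\Lambda\F(0,q^0)$. Hence the variations are uniformly bounded, and all the states $q_n(t)$ lie in the compact metrizable space $X\coloneqq X_R$, with $R\coloneqq\Lambda^2\F(0,q^0)$.

\subsection{Existence of energetic solutions}

\begin{theorem}[Existence of energetic solutions]\label{thm:energetic}
Assume {\rm(W1)--(W2)} and \eqref{eq:data}, and let $q^0\in\Q$ be stable at time $0$. Then there is a measurable energetic solution $q\colon[0,T]\to\Q$ with $q(0)=q^0$, and $t\mapsto z(q(t))$ belongs to $BV([0,T];L^1(\Omega;\R^N))$. The same holds with $\Q^{\rm inj}$ in place of $\Q$ throughout.
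\end{theorem}

We use two classical selection theorems. By Helly's theorem \cite[Theorem 3.2]{mainik.mielke}, a sequence of maps from $[0,T]$ to a compact subset of a Banach space, with uniformly bounded variations, has a subsequence that converges at every point. By the theorem of Kuratowski and Ryll-Nardzewski \cite{krn}, a family of nonempty closed subsets $S(t)$ of a compact metric space has a measurable selection, provided that $\{t:S(t)\cap K\ne\emptyset\}$ is measurable for every closed set $K$.

\begin{proof}
\textbf{Step 1 (Selection).}
The set $z(X)$ is compact in $L^1(\Omega)$. By Helly's theorem, we may assume that $z(q_n(t))$ converges for every $t$. As in \cite{dft,francfort.mielke}, set $\theta\coloneqq\limsup_n\theta_n$. This function is integrable by \eqref{eq:power}. The function
\[
\Phi(t,q)\coloneqq\liminf_{n\to\infty}\big(\dist_X(q_n(t),q)+|\theta_n(t)-\theta(t)|\big)
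\]
is measurable in $t$ and $1$-Lipschitz in $q\in X$. Its zero set $S(t)\subset X$ is closed, and it is nonempty by compactness. It meets a closed set $K$ exactly when the measurable function $t\mapsto\min_K\Phi(t,\cdot)$ vanishes. Let $q(t)\in S(t)$ be a measurable selection.

For each $t$, there is then a subsequence, depending on $t$, such that
\begin{equation}\label{eq:tsub}
q_{n_k}(t)\to q(t),\qquad\theta_{n_k}(t)\to\theta(t).
\end{equation}
In particular, $q(0)=q^0$. By Lemma~\ref{lem:total}(ii), we have $\theta(t)=\partial_t\F(t,q(t))$ for $t\notin Z$. Moreover, the whole sequence $z(q_n(t))$ converges to $z(q(t))$ for every $t$, so that
\begin{equation}\label{eq:var}
\Var_\D(q;[0,t])\le\liminf_{n\to\infty}\Var_\D(q_n;[0,t])<\infty .
\end{equation}

\textbf{Step 2 (Stability and upper inequality).}
Fix $t$ and a subsequence as in \eqref{eq:tsub}. The states $q_{n_k}(t)$ are stable at times $\tau_k\to t$. Hence, for every $\widehat q\in\Q$,
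\[
\F(t,q(t))\le\liminf_{k\to\infty}\F(\tau_k,q_{n_k}(t))\le\lim_{k\to\infty}\big(\F(\tau_k,\widehat q)+\D(q_{n_k}(t),\widehat q)\big)=\F(t,\widehat q)+\D(q(t),\widehat q).
\]
So $q(t)$ is stable at time $t$. Let $e(t)$ denote the left-hand side of \eqref{eq:balance}. We pass to the limit in \eqref{eq:discrete} along the same subsequence. Using \eqref{eq:var} and Fatou's lemma, which applies by \eqref{eq:power}, we find $e(t)\le e(0)+\int_0^t\theta\dd s$.

\smallskip
\textbf{Step 3 (Lower inequality).}
Let $s<t$. Testing the stability of $q(s)$ with $q(t)$, we get
\begin{equation}\label{eq:lower}
e(t)-e(s)\ge\F(t,q(t))-\F(s,q(s))+\D(q(s),q(t))\ge\F(t,q(t))-\F(s,q(t)).
\end{equation}
By \eqref{eq:power}, the right-hand side is at least $-\Lambda R\int_s^t\eta$. Thus $e$ is the sum of a nondecreasing function and an absolutely continuous one. It follows that $e$ is differentiable a.e., with $e(t)-e(0)\ge\int_0^te'\dd s$. Dividing \eqref{eq:lower} by $t-s$ and letting $s\uparrow t$ shows that $e'(t)\ge\theta(t)$ for a.e. $t$. Hence $e(t)\ge e(0)+\int_0^t\theta\dd s$, and \eqref{eq:balance} is proved.

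Finally, $X_R\cap\Q^{\rm inj}$ is closed in $X_R$ by Proposition~\ref{prop:lsc} and Theorem~\ref{thm:compactness}. The same construction can therefore be carried out in $\Q^{\rm inj}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afp} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{barchiesi.desimone} M. Barchiesi, A. DeSimone, Frank energy for nematic elastomers: a nonlinear model, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 372--377.

\bibitem{bhm} M. Barchiesi, D. Henao, C. Mora-Corral, Local invertibility in Sobolev spaces with applications to nematic elastomers and magnetoelasticity, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 743--816.

\bibitem{bresciani} M. Bresciani, Quasistatic evolution in magnetoelasticity under subcritical coercivity assumptions, \emph{Calc. Var. Partial Differential Equations} 62 (2023), Article 181; arXiv:2203.08744.

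\bibitem{bdk} M. Bresciani, E. Davoli, M. Kru\v{z}\'{\i}k, Existence results in large-strain magnetoelasticity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 40 (2023), 557--592.

\bibitem{bfm} M. Bresciani, M. Friedrich, C. Mora-Corral, Variational models with Eulerian-Lagrangian formulation allowing for material failure, arXiv:2402.12870.

\bibitem{bresciani.stroffolini} M. Bresciani, B. Stroffolini, Quasistatic evolution of Orlicz--Sobolev nematic elastomers, \emph{Ann. Mat. Pura Appl.} (2025).

\bibitem{brown} W. F. Brown, \emph{Magnetoelastic Interactions}, Springer, 1966.

\bibitem{ciarlet.necas} P. G. Ciarlet, J. Ne\v{c}as, Injectivity and self-contact in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 97 (1987), 171--188.

\bibitem{dft} G. Dal Maso, G. A. Francfort, R. Toader, Quasistatic crack growth in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 165--225.

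\bibitem{dutta} S. Dutta, A. Schl\"omerkemper, Existence of homeomorphic minimizers via mappings of finite distortion in compressible magnetoelasticity, arXiv:2608.13323.

\bibitem{fonseca.gangbo} I. Fonseca, W. Gangbo, \emph{Degree Theory in Analysis and Applications}, Oxford University Press, 1995.

\bibitem{francfort.mielke} G. Francfort, A. Mielke, Existence results for a class of rate-independent material models with nonconvex elastic energies, \emph{J. Reine Angew. Math.} 595 (2006), 55--91.

\bibitem{gms} M. Giaquinta, G. Modica, J. Sou\v{c}ek, \emph{Cartesian Currents in the Calculus of Variations I}, Springer, 1998.

\bibitem{gkms} D. Grandi, M. Kru\v{z}\'{\i}k, E. Mainini, U. Stefanelli, A phase-field approach to Eulerian interfacial energies, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 351--373.

\bibitem{hmc} D. Henao, C. Mora-Corral, Fracture surfaces and the regularity of inverses for BV deformations, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 575--629.

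\bibitem{ksz} M. Kru\v{z}\'{\i}k, U. Stefanelli, J. Zeman, Existence results for incompressible magnetoelasticity, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 2615--2623.

\bibitem{krn} K. Kuratowski, C. Ryll-Nardzewski, A general theorem on selectors, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 13 (1965), 397--403.

\bibitem{mainik.mielke} A. Mainik, A. Mielke, Existence results for energetic models for rate-independent systems, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 73--99.

\bibitem{mielke.roubicek} A. Mielke, T. Roub\'{\i}\v{c}ek, \emph{Rate-Independent Systems: Theory and Application}, Springer, 2015.

\bibitem{mueller} S. M\"uller, Weak continuity of determinants and nonlinear elasticity, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 307 (1988), 501--506.

\bibitem{mueller.spector} S. M\"uller, S. J. Spector, An existence theory for nonlinear elasticity that allows for cavitation, \emph{Arch. Ration. Mech. Anal.} 131 (1995), 1--66.

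\bibitem{rybka.luskin} P. Rybka, M. Luskin, Existence of energy minimizers for magnetostrictive materials, \emph{SIAM J. Math. Anal.} 36 (2005), 2004--2019.

\end{thebibliography}

\end{document}
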